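\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Kaluza-Klein Mode Contributions to $H\to Z\gamma$ in Gauge-Higgs Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 1-loop amplitude of $H\to Z\gamma$ is studied in five dimensional gauge-Higgs unification (GHU) with an arbitrary gauge group, warp factor and bulk masses. The double sum over the Kaluza-Klein (KK) modes is proved to converge, and its conditionally convergent part is summed exactly. In the flat $SU(3)\times U(1)'$ model, the towers of the W-boson and of the extra fermions are summed in closed form. The KK W-boson contribution is proportional to $1-m_Z^2/4m_W^2$ and does not vanish for the observed masses. The KK top contribution, including the brane masses, is obtained at leading order. The decay is also studied in the $SU(3)$ model, where KK mode contributions have been argued to be forbidden for any matter content. Two counterexamples are given.
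\end{abstract}

\maketitle

\section{Introduction}

The loop-induced couplings of the Higgs boson probe its origin. In gauge-Higgs unification (GHU), the Higgs boson is a part of a higher dimensional gauge field, and infinitely many Kaluza-Klein (KK) modes run in the loops. Their contributions to $gg\to H$ and $H\to\gamma\gamma$ are single sums, which are known to be finite \cite{MO12,finite}.

The decay $H\to Z\gamma$ is less well understood, since both $H$ and $Z$ can change the KK number. Maru and Okada found no KK mode contribution in the flat $SU(3)$ model \cite{MO3}, and this was proposed as a signature of GHU \cite{Maru}. Hasegawa and Lim concluded from an analysis of bulk operators that the contribution is forbidden in that model irrespective of the matter content \cite{HL}. They also remarked, without a calculation, that an extra $U(1)$ would allow it. In a warped $SO(5)\times U(1)$ model, Funatsu, Hatanaka and Hosotani found from fits to numerically computed couplings that separately divergent parts of the double KK sum cancel \cite{FHH}.

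In this paper, we prove this cancellation for any gauge group and warp factor, and calculate the amplitude in the model of \cite{Maru}. We also show that the conclusion of \cite{HL} fails even in the $SU(3)$ model. The triangle diagrams for a given pair of masses are known \cite{DDHK,ACDG,Hue}. We rederive them in a form that allows the KK sum to be controlled.

\section{$H\to Z\gamma$ in five dimensional GHU}

We work in Euclidean signature on an interval $0\le z\le L$ with the metric $a(z)^2(dx^2+dz^2)$, where $a$ is positive and continuously differentiable. The gauge kinetic term is $\frac14\int dz\,wF^a_{MN}F^a_{MN}$ with $w=a/g_5^2$, and $D_M=\partial_M-iA_M$. The external fields are
\begin{equation}
A_z=(v+h)f(z)T,\qquad A_\mu=eQ\,\gamma_\mu+{\cal Z}(z)Z_\mu .
\end{equation}
Here $wf$ is constant, $\gamma_\mu$ is the photon, and ${\cal Z}(z)$ is the exact Lie algebra valued wave function of the $Z$-boson. The electric charge $Q$ commutes with $T$ and ${\cal Z}$.

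After the usual rescaling by powers of $a$, the KK modes of a given charge satisfy
\begin{equation}
{\cal M}u_i^+=m_iu_i^-,\qquad {\cal M}^\dagger u_i^-=m_iu_i^+,\qquad {\cal M}=\partial_z+m(z)-ivfT .
\end{equation}
For fermions, $u^\pm$ are the left- and right-handed components, and $m(z)$ is $a(z)$ times any bounded gauge invariant mass matrix. For gauge fields, $u^\pm$ are the modes of $A_\mu$ and $A_z$, and $m=-w'/2w$.

At $z=0$ and $L$, $u^+$ lies in subspaces $V_0$ and $V_L$, and $u^-$ lies in their orthogonal complements. Each subspace is invariant under the gauge symmetry unbroken at that end. This covers orbifold parities and the limit of large brane masses. For the moment we assume that no charged field is massless, so that ${\cal M}$ is invertible.

The operators $Y=-ifT$ and $K=[{\cal M},{\cal Z}]$ are multiplications by bounded matrix functions. We write $Y_{ij}=\langle u_i^-|Y|u_j^+\rangle$, similarly $K_{ij}$, and $Z^\pm_{ij}=\langle u_i^\pm|{\cal Z}|u_j^\pm\rangle$. With $\bar x=1-x$, we define
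\begin{align}
&A^+_{ij}={\rm Re}(Y_{ij}Z^+_{ji}),\qquad A^-_{ij}={\rm Re}(Z^-_{ij}Y_{ji}),\qquad B_{ij}={\rm Re}(Y^*_{ji}K_{ji}),\\
&I_{ij}[\omega]=\int_0^1\!dx\!\int_0^1\!dt\,\frac{\omega(x,t)}{xm_i^2+\bar xm_j^2-\sigma-i0},\qquad
\sigma=x\bar x\,[tm_H^2+(1-t)m_Z^2].
\end{align}

The CP-even on-shell amplitudes are described by ${\cal L}_{\rm eff}=C_{Z\gamma}hZ_{\mu\nu}F^{\mu\nu}+C_{\gamma\gamma}hF_{\mu\nu}F^{\mu\nu}$. The fermion and gauge field loops give
\begin{align}
C^f_{Z\gamma}&=\frac{eQ}{8\pi^2}\sum_{i,j}m_i(A^+_{ij}+A^-_{ij})\,I_{ij}[x-2tx\bar x],\label{Cf}\\
C^V_{Z\gamma}&=\frac{eQ}{4\pi^2}\sum_{i,j}\Big\{2m_iA^+_{ij}I_{ij}[tx\bar x-1]
+\Big(m_i+\frac{m_H^2}{2m_i}\Big)A^-_{ij}I_{ij}[tx\bar x]+2B_{ij}I_{ij}[x]\Big\}.\label{CV}
\end{align}
Eq.~(\ref{Cf}) is to be summed over charges and colors, and Eq.~(\ref{CV}) over $Q>0$. To obtain $2C_{\gamma\gamma}$, we set ${\cal Z}=eQ$ and $m_Z=0$.

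These formulas are derived as follows. Let $k,\epsilon$ and $q,\epsilon'$ be the momenta and polarizations of the photon and the $Z$-boson. The Euclidean effective action contains $-2C_{Z\gamma}(\epsilon\cdot q)(\epsilon'\cdot k)$, and only triangle diagrams produce this structure. Reducible diagrams are absent, because the photon has no tree-level vertex with two neutral fields and its mixing vanishes at $k^2=0$ in the background gauge \cite{BFM}.

If the photon is attached to the line $j$, the propagators have momenta $\ell+k,\ \ell,\ \ell-q$ and Feynman parameters $y=\bar xt,\ \bar x-y,\ x$. The measure is $\bar x\,dx\,dt/16\pi^2$, and $\ell\to xq-yk$ in the numerator. The other position of the photon follows from $i\leftrightarrow j$ and $x\leftrightarrow\bar x$.

For fermions, the CP-even amplitude is one half of that in the theory doubled by its parity image. The doubled theory is vector-like, with mass and Yukawa operators
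\begin{equation}
{\cal D}=\begin{pmatrix}0&{\cal M}^\dagger\\ {\cal M}&0\end{pmatrix},\qquad
{\cal Y}=\begin{pmatrix}0&Y^\dagger\\ Y&0\end{pmatrix}.
\end{equation}
The eigenvalues $\mu_i$ of ${\cal D}$ are the KK masses with both signs. The coefficient of $(\epsilon\cdot q)(\epsilon'\cdot k)$ in the Dirac trace is $4[x\mu_i+\bar x\mu_j-2xy(\mu_i+\mu_j)]$. Adding the two positions of the photon, we obtain
\begin{equation}
C^f_{Z\gamma}=\frac{eQ}{16\pi^2}\sum_{i,j}{\cal Y}_{ij}{\cal Z}_{ji}\,\phi(\mu_i,\mu_j),\qquad
\phi=I_{ij}\big[x\mu_i+\bar x\mu_j-2tx\bar x(\mu_i+\mu_j)\big].\label{signed}
\end{equation}
This equals Eq.~(\ref{Cf}), since ${\cal DY}={\rm diag}({\cal M}^\dagger Y,{\cal M}Y^\dagger)$.

For the gauge field fluctuation $b_M$, we add the gauge fixing term $\frac12w[D_\mu b_\mu+w^{-1}D_z(wb_z)]^2$. The 1-loop action is ${\rm Tr}\ln\Delta-2\,{\rm Tr}\ln(-D_\rho^2+{\cal H}_+)$, where
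\begin{equation}
\Delta=\begin{pmatrix}(-D_\rho^2+{\cal H}_+)\delta_{\mu\nu}-2[D_\mu,D_\nu]&2E_\mu^\dagger\\ 2E_\nu&-D_\rho^2+{\cal H}_-\end{pmatrix},
\qquad E_\mu=[D_\mu,{\cal M}]=Y\partial_\mu h+iKZ_\mu ,
\end{equation}
and ${\cal H}_+={\cal M}^\dagger{\cal M}$, ${\cal H}_-={\cal MM}^\dagger$ are evaluated at $v+h$.

To put $h$ on shell, we include the gauge invariant Wilson line potential, whose slope is $m_H^2h$. Since ${\cal M}$ is invertible, any charged $b_z$ has the form $D_z\xi$. To second order, $A_z+D_z\xi$ is gauge equivalent to $A_z+\frac i2[D_z\xi,\xi]$. The potential therefore adds $\frac12m_H^2h\,(Y{\cal M}^{-1}+{\rm h.c.})$ to ${\cal H}_-$, and the Higgs vertices are
\begin{equation}
\delta{\cal H}_+={\cal M}^\dagger Y+{\rm h.c.},\qquad
\delta{\cal H}_-=Y{\cal M}^\dagger+\tfrac12m_H^2Y{\cal M}^{-1}+{\rm h.c.}
\end{equation}

There are three contributions, which we give in units of $eQ/32\pi^2$.
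\begin{itemize}
\item Both gauge vertices come from $D_\rho^2$. They give $4(\epsilon\cdot\ell)(\epsilon'\cdot\ell)\to-4xy$, and hence $\sum(\delta{\cal H}_\pm)_{ij}Z^\pm_{ji}I_{ij}[4tx\bar x]$. The multiplicity is $4-2$ for the upper sign and $1$ for the lower sign.
\item Both gauge vertices come from $[D_\mu,D_\nu]$. Their Lorentz trace is $4F_{\mu\nu}Z_{\mu\nu}$, which gives $-8\sum(\delta{\cal H}_+)_{ij}Z^+_{ji}I_{ij}[1]$.
\item The photon comes from $[D_\mu,D_\nu]$, while $h$ and $Z$ come from $E_\mu$ and $E_\nu^\dagger$. With the propagators $G_\pm$, the trace is $16eQF_{\mu\nu}\partial_\mu h\,Z_\nu\,{\rm Re\,Tr}(G_+^2Y^\dagger G_-K)$. Since $F_{\mu\nu}\partial_\mu h\,Z_\nu\to-\frac12hF_{\mu\nu}Z_{\mu\nu}$ on shell, this gives $16\sum B_{ij}I_{ij}[x]$.
\end{itemize}
A single commutator vertex without $E_\mu$ is traceless. For two $E$ vertices with a photon from $D_\rho^2$, the two positions of the photon cancel. The total is Eq.~(\ref{CV}).

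As a check, take one mode with $Y=m_W/v$, $Z^+=gc_W$ and $Z^-=g(c_W^2-s_W^2)/2c_W$, where $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$. Then Eq.~(\ref{CV}) is the Standard Model W-boson loop \cite{SM}, including its dependence on $m_H$ and $m_Z$.

The terms of these sums generally decrease only as $1/m_i$. Our first result is that {\it the sums (\ref{Cf}) and (\ref{CV}), restricted to $m_i,m_j<\Lambda$, converge as $\Lambda\to\infty$ in every model of the above class.} The terms containing $B_{ij}$ or the explicit factor $m_H^2$ converge absolutely, and all the others are given by
\begin{equation}
\sum_{i,j}m_iA^\pm_{ij}I_{ij}[\omega]=\bar\omega\,{\rm Re}\!\int_0^L\!dz\,{\rm tr}\Big[X^\pm\Big(\Pi-\frac12\Big)\Big]
+\sum_{i,j}A^\pm_{ij}\Big(m_iI_{ij}[\omega]-\frac{\bar\omega}{m_i}\Big).\label{resum}
\end{equation}
The last sum converges absolutely. Here $\bar\omega=\int dx\,dt\,\omega$, $X^+=Y{\cal Z}$ and $X^-={\cal Z}Y$. To define $\Pi(z)$, transport $V_0$ and $V_L$ to the point $z$ by the equation ${\cal M}u=0$. The resulting subspaces are complementary because ${\cal M}$ is invertible, and $\Pi(z)$ projects onto the second along the first.

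The proof has two parts, and we set $L=1$ in it. We first reduce the double sum to a single one. Let ${\cal D}_0$ be ${\cal D}$ with ${\cal M}=\partial_z$ and the same boundary conditions. For ${\cal D}_0$, the combinations $u^+\pm iu^-$ are plane waves, reflected into each other by unitary matrices at the ends. Its spectrum thus consists of finitely many arithmetic progressions. Since ${\cal D}-{\cal D}_0$ is bounded, the number of $m_i$ in a unit interval is uniformly bounded. For bounded operators $X$ and $X'$, the Cauchy-Schwarz inequality then gives
\begin{equation}
\sum_{i,j}\frac{|X_{ij}|\,(|X'_{ij}|+|X'_{ji}|)}{m_im_j}\le2\|X\|\,\|X'\|\sum_i\frac1{m_i^2}<\infty .\label{CS}
\end{equation}

Because ${\cal Z}$ preserves the boundary conditions, $K_{ij}=m_iZ^+_{ij}-m_jZ^-_{ij}$ and $K^*_{ji}=m_jZ^+_{ij}-m_iZ^-_{ij}$. Solving for $Z^\pm_{ij}$, we find
\begin{equation}
|m_i-m_j|\,|Z^\pm_{ij}|\le|K_{ij}|+|K_{ji}| .\label{Zb}
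\end{equation}

Put $d=xm_i^2+\bar xm_j^2$. It satisfies
\begin{equation}
\int_0^1\frac{dx}{d}\le\frac1{m_im_j},\qquad
\int_0^1\frac{\bar x\,dx}{d}\le\frac1{m_j\max(m_i,m_j)},\qquad d\ge x\bar x(m_i+m_j)^2 .
\end{equation}
The last inequality shows that dropping $\sigma$ changes the integrand of $I_{ij}$ by a relative amount $O((m_i+m_j)^{-2})$. We also have $m_i/d-1/m_i=\bar x(m_i^2-m_j^2)/m_id$. Therefore, apart from finitely many pairs,
\begin{equation}
|I_{ij}[\omega]|\le\frac{\rm const}{m_im_j},\qquad
\Big|m_iI_{ij}[\omega]-\frac{\bar\omega}{m_i}\Big|\le{\rm const}\,\frac{1+|m_i-m_j|}{m_im_j}.\label{Ib}
\end{equation}
Eqs.~(\ref{CS}), (\ref{Zb}) and (\ref{Ib}) prove all the claims of absolute convergence.

What remains is $\sum A^\pm_{ij}/m_i$. By Eq.~(\ref{Zb}) and the Cauchy-Schwarz inequality, $\sum_{m_j\ge\Lambda}|A^\pm_{ij}|\le{\rm const}/(1+\Lambda-m_i)$ for $m_i<\Lambda$. We may thus remove the cutoff on $j$ with an error $O(\ln\Lambda/\Lambda)$. Completeness of the modes leaves $\sum_{m_i<\Lambda}{\rm Re}\,X^\pm_{ii}/m_i$.

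In the second part, we express this single sum by the propagator at coincident points, as has been done for gluon fusion \cite{finite,MNNS}. Let ${\cal X}$ be ${\cal Y}$ with $Y$ replaced by $X^\pm$, and define
\begin{equation}
{\cal F}(\lambda)=\int dz\,{\rm tr}\big[{\cal X}(z)({\cal D}-\lambda)^{-1}(z,z)\big],
\end{equation}
where the two one-sided limits of the kernel are averaged. The resolvents are Hilbert-Schmidt, so their differences are trace class and
\begin{equation}
{\cal F}(\lambda)-{\cal F}(\lambda')=\sum_i{\cal X}_{ii}\Big(\frac1{\mu_i-\lambda}-\frac1{\mu_i-\lambda'}\Big).\label{poles}
\end{equation}

For $|{\rm Im}\lambda|\ge1$, the squared Hilbert-Schmidt norms of the resolvents are $O(1/|{\rm Im}\lambda|)$. By the resolvent identity, replacing ${\cal D}$ by ${\cal D}_0$ changes ${\cal F}$ by $O(1/|{\rm Im}\lambda|)$. For ${\cal D}_0$, the direct wave contributes $\pm\frac i2\int dz\,{\rm tr}{\cal X}=0$. The reflected waves are $O(e^{-2|{\rm Im}\lambda|\min(z,1-z)})$. Hence ${\cal F}=O(1/|{\rm Im}\lambda|)$. By Eq.~(\ref{poles}), ${\cal F}$ is also bounded for $|{\rm Im}\lambda|\le1$ at any fixed distance from the spectrum.

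On circles that keep such a distance, we obtain
\begin{equation}
{\cal F}(0)-2\sum_{m_i<\Lambda}\frac{{\rm Re}\,X^\pm_{ii}}{m_i}
=\oint_{|\lambda|=\Lambda}\frac{d\lambda}{2\pi i}\frac{{\cal F}(\lambda)}\lambda=O\Big(\frac{\ln\Lambda}\Lambda\Big).
\end{equation}
Such a radius exists in every unit interval, so other values of $\Lambda$ change the sum by $O(1/\Lambda)$. The one-sided limits of ${\cal M}^{-1}(z,z')$ at $z=z'$ are $\Pi$ and $\Pi-1$. This gives ${\cal F}(0)$ and completes the proof of Eq.~(\ref{resum}).

A massless charged fermion is included in Eq.~(\ref{signed}) as an eigenvector with $\mu=0$, where $\phi(0,0)=0$. Such fermions add finitely many absolutely convergent rows and change only the residue at $\lambda=0$, so the convergence persists.

\section{$H\to Z\gamma$ and $H\to\gamma\gamma$ in the $SU(3)\times U(1)'$ model}

We now take the flat model of \cite{Maru}, with $L=\pi R$, $P={\rm diag}(-,-,+)$, $T=\lambda_6$ and $vf=m_W$. We use the notation
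\begin{equation}
\theta=\pi m_WR,\qquad (J_1,J_2,J_3)=\tfrac12\big(\lambda_6,\lambda_7,{\rm diag}(0,1,-1)\big),\qquad Q_8=\tfrac13{\rm diag}(2,-1,-1).
\end{equation}
The electric charge is $Q=Q_8+Q'$, where $Q'$ is the $U(1)'$ charge. The abelian gauge field orthogonal to the hypercharge has a brane mass \cite{SSS}, so ${\cal Z}(z)$ is not constant. It is a combination of $J_2$, $J_3$, $Q_8$ and $Q'$. We denote by $\bar g$ the average over $z$ of its part along $Q_8$ and $Q'$.

Let $T|k\rangle=k|k\rangle$ with $k>0$, and let $p=(n+\beta)/R$ with $n\in\mathbb Z$. Here $\beta=0$ for periodic fields and $\beta=\frac12$ for half-periodic ones. Up to phases, the modes are
\begin{equation}
u^\pm_n=\frac{e^{-ipz}|k\rangle\pm e^{ipz}P|k\rangle}{\sqrt{2L}},\qquad m_n^2=(p+km_W)^2+M^2 .
\end{equation}
The mass $M$ is the $Z_2$-even mass joining two fermions of opposite parities, each of which is counted separately below. It vanishes for the gauge fields.

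The Higgs vertices connect only modes with the same $n$ and $k$. Since $J_2$ and $J_3$ have no diagonal elements between eigenvectors of $T$,
\begin{equation}
Z^+_{nn}+Z^-_{nn}=2\bar g .\label{sumZ}
\end{equation}
All the KK sums then reduce, by the product formula for the sine, to
\begin{equation}
S_k(\sigma)=\sum_n\frac{v\,\partial_vm_n^2}{m_n^2-\sigma}
=\frac{k\theta\sin(2k\theta+2\pi\beta)}{\sin^2(k\theta+\pi\beta)-\sin^2\big(L\sqrt{\sigma-M^2}\big)} .
\end{equation}

The W-boson tower has $k=1$, $\beta=0$ and $\bar g=\bar g_W$. Its couplings are fixed by the physical masses as follows. We have $D_z^2u_n^+=-m_n^2u_n^+$ and $D_z^2{\cal Z}=-m_Z^2{\cal Z}$ in the bulk. The function $(D_zu_n^+)^\dagger{\cal Z}u_n^+$ vanishes at the ends by the parities. So does $u_n^{+\dagger}(D_z{\cal Z})u_n^+$, because the $SU(2)$ component of ${\cal Z}$ obeys the Neumann condition. Integrating the derivatives of these two functions gives
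\begin{equation}
2m_n^2(Z^+_{nn}-Z^-_{nn})=2\,{\rm Re}\!\int\!dz\,(D_zu_n^+)^\dagger(D_z{\cal Z})u_n^+=m_Z^2Z^+_{nn}.
\end{equation}
Together with Eq.~(\ref{sumZ}) and $Z^+_{00}=g_{ZWW}$, this yields
\begin{equation}
Z^+_{nn}=\frac{4m_n^2\,\bar g_W}{4m_n^2-m_Z^2},\qquad \bar g_W=g_{ZWW}\Big(1-\frac{m_Z^2}{4m_W^2}\Big).\label{gW}
\end{equation}

The $n$-th term of Eq.~(\ref{CV}) is now
\begin{equation}
\frac{e\bar g_W}{32\pi^2}\,\partial_vm_n^2\;I_{nn}\Big[-8+4tx\bar x\Big(3+\frac{m_H^2}{m_n^2}+\frac{m_Z^2-2m_H^2}{4m_n^2-m_Z^2}\Big)\Big].
\end{equation}
Using partial fractions, we obtain the amplitudes of the complete towers,
\begin{align}
C^W_{Z\gamma}&=\frac{e\,g_{ZWW}}{32\pi^2v}\Big(1-\frac{m_Z^2}{4m_W^2}\Big)\int\!dx\,dt\,\bigg\{(12tx\bar x-8)S_1(\sigma)\nonumber\\
&\qquad+tx\bar x\bigg[4m_H^2\frac{S_1(\sigma)-S_1(0)}\sigma+(m_Z^2-2m_H^2)\frac{S_1(\sigma)-S_1(m_Z^2/4)}{\sigma-m_Z^2/4}\bigg]\bigg\},\label{Wexact}\\
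C^f_{Z\gamma}&=\sum_{k>0}\frac{eQ\bar g}{16\pi^2v}\int\!dx\,dt\,(1-4tx\bar x)S_k(\sigma).\label{fexact}
\end{align}
The last sum runs over the eigenvectors of $T$ in the representation. These expressions are exact in $\theta$, $m_H$ and $m_Z$.

The coupling $\bar g$ of the fermions follows from the orthogonality of the $Z$-boson to the photon. Since $T_3=\frac34Q_8-\frac12J_3$, the combination of $Q_8$ and $Q'$ orthogonal to $Q$ is $\frac34Q_8-s_W^2Q$, where $s_W=e/g$. Thus
\begin{equation}
\bar g=\bar g_W\frac{3Q_8-4s_W^2Q}{3-4s_W^2}\simeq\frac e{s_Wc_W}\Big(\frac34Q_8-s_W^2Q\Big).
\end{equation}

Eq.~(\ref{gW}) shows that {\it the absence of KK W-boson contributions in \cite{MO3} is a consequence of $m_Z=2m_W$.} In that limit only the zero mode survives in Eq.~(\ref{Wexact}), through the pole of $S_1(m_Z^2/4)$. For the observed masses, $1-m_Z^2/4m_W^2\simeq0.68$. The derivation of Eq.~(\ref{Wexact}) did not use the boundary conditions of the abelian fields, so no choice of their brane terms removes the effect.

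At leading order in $\theta$, the nonzero modes of the W-boson and a half-periodic fermion give
\begin{equation}
C^{\rm KKW}_{\gamma\gamma}=\frac{7\alpha\theta^2}{24\pi v},\qquad
C^f_{\gamma\gamma}=-\frac{\alpha\theta^2}{6\pi v\cosh^2(\pi MR)}\sum_{k>0}k^2Q^2 .
\end{equation}
These agree with \cite{Maru}, except that the hyperbolic cosine is printed there without the square.

In the ${\bf 10}$, the charges $Q_8=-1,0,1$ have the weights $\sum k^2=10,4,1$. In the ${\bf 15}$, the charges $Q_8=-\frac43,-\frac13,\frac23,\frac53$ have the weights $20,10,4,1$. The ratios $r=C^{\rm KK}_{Z\gamma}/2C^{\rm KK}_{\gamma\gamma}$ are therefore
\begin{align}
r_W&=\frac{3/4-s_W^2}{s_Wc_W},\nonumber\\
r_{\bf 10}&=\frac1{s_Wc_W}\Big[\frac34\,\frac{11-9Q'}{15Q'^2-18Q'+11}-s_W^2\Big],\\
r_{\bf 15}&=\frac1{s_Wc_W}\Big[\frac34\,\frac{53-33Q'}{45Q'^2-66Q'+53}-s_W^2\Big].\nonumber
\end{align}
They are independent of $R$ and $M$. For $s_W^2=0.23$ we have $r_W\simeq1.24$, and $r_{\bf 10}\simeq0.26$ at the value $Q'=-1$ used in \cite{Maru}.

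The top quark needs a separate treatment, since the unwanted zero modes of the ${\bf 15}^*$ are removed by brane masses \cite{CCP}. The Higgs coupling is then not diagonal. We work at leading order in $\theta$, where $m_H$ and $m_Z$ can be neglected in loops containing a nonzero mode. The kernel in Eq.~(\ref{signed}) becomes
\begin{equation}
\phi(\mu,\nu)=\int_0^1\!dx\,\frac{x^2\mu+\bar x^2\nu}{x\mu^2+\bar x\nu^2}
=\frac{3\delta^2-\tau^2}{4\delta^2\tau}+\frac{(\tau^2-\delta^2)(\tau^2+3\delta^2)}{16\delta^3\tau^2}\ln\frac{\mu^2}{\nu^2},\label{phi0}
\end{equation}
with $\tau=\mu+\nu$ and $\delta=\mu-\nu$. In particular, $\phi(\mu,\mu)=2/3\mu$.

At $v=0$, each component $a$ of the multiplet has its own tower, on which ${\cal Z}$ equals $g_a=e(T_3-s_W^2Q)/s_Wc_W$. The correction to ${\cal Z}(z)$ is $O(\theta^2)$. First order perturbation theory in $v{\cal Y}$ gives
\begin{equation}
{\cal Y}_{ii}=2v\sum_j\frac{|{\cal Y}_{ij}|^2}{\mu_i-\mu_j},\qquad {\cal Z}_{ji}=v{\cal Y}_{ji}\frac{g_j-g_i}{\mu_i-\mu_j}\quad(i\ne j).
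\end{equation}
Eq.~(\ref{signed}) is then a sum over unordered pairs of components,
\begin{align}
C^{\rm KK}_{Z\gamma}&=-\frac{e\theta^2}{12\pi^2v}\sum_{\{a,b\}}Q\,|T_{ab}|^2G_{ab},\label{pairs}\\
G_{ab}&=-\frac3{2L^2}\sum_{\mu,\nu}|W_{\mu\nu}|^2\,
\frac{g_a[\phi(\mu,\mu)-\phi(\mu,\nu)]+g_b[\phi(\mu,\nu)-\phi(\nu,\nu)]}{\mu-\nu}.\label{G}
\end{align}
Here $\mu$ and $\nu$ run over the spectra of $a$ and $b$. The unitary matrix $W_{\mu\nu}=\int dz\,(u^+_\mu u^-_\nu-u^-_\mu u^+_\nu)$ is formed from the normalized eigenvectors of ${\cal D}$. Degenerate levels are included by continuity. Loops made only of zero modes are left out by setting $\phi(0,0)=0$ and omitting $\mu=\nu=0$.

Without a bulk mass, the eigenvectors are $(\cos(\mu z+\chi),-\sin(\mu z+\chi))/\sqrt L$ with $\chi=0$ or $\pi/2$. The values of $\mu R$ are integers or half-integers. There are three cases.
\begin{itemize}
\item If $a$ and $b$ have the same boundary conditions, $|W|^2$ is even in $\delta$ and vanishes at $\delta=0$. Then $G_{ab}=0$.
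\item If the conditions differ at both ends, $|W|^2$ is the unit matrix. Then $G_{ab}=(g_a+g_b)/6$ for integer spectra and $(g_a+g_b)/2$ for half-integer spectra.
\item If they differ at one end, $|W|^2=1/(L\delta)^2$. The terms $\phi(\mu,\mu)$ and $\phi(\nu,\nu)$ drop out because $\sum\delta^{-3}=0$. Taking $a$ to have the integer spectrum, we get $G_{ab}=-\frac32\kappa(g_a-g_b)$.
\end{itemize}
The last case contributes to $Z\gamma$ but not to $\gamma\gamma$. Its coefficient is
\begin{equation}
\kappa=-\sum_{\mu\in\pi\mathbb Z}\ \sum_{\nu\in\pi(\mathbb Z+1/2)}\frac{\phi(\mu,\nu)}{(\mu-\nu)^3}
=\frac3{16}-\frac{7\zeta(3)}{120}+\frac18\ln\frac4\pi+\frac{3\zeta'(2)}{4\pi^2}\simeq0.076 .
\end{equation}

To evaluate this convergent series, we insert a smooth cutoff in $\tau$ and treat the two terms of Eq.~(\ref{phi0}) separately. The resulting alternating sums take their Abel values. Both $\tau$ and $\delta$ run over $\pi(\mathbb Z+\frac12)$ with the weight $(1-\sin\tau\sin\delta)/2$. The rational term contributes $\frac38(\sum\sin\tau/\tau)(\sum\sin\delta/\delta^3)=\frac3{16}$ to $\kappa$.

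In the logarithmic term, we use $\sum\delta^{-2}=1$, $\sum\delta^{-4}=\frac13$ and $\sum\delta^{-6}=\frac2{15}$. The coefficient of $\ln\mu^2$ in $\phi/\delta^3$, summed over $\nu$, is
\begin{equation}
c(\mu)=\frac{\mu^2}{30}+\frac1{16}-\frac3{32\mu^2}\qquad(\mu\neq0),
\end{equation}
and that of $\ln\nu^2$, summed over $\mu$, is $-c(\nu)$. Their contribution $-4\sum_{l\ge1}(-1)^lc(\pi l/2)\ln(\pi l/2)$ gives the other three terms of $\kappa$.

We apply this to the ${\bf 15}^*$ with no bulk mass and large brane masses. Its components are labelled by $n_1+n_2+n_3=4$, with $Q=\frac23-n_1$ and $T_3=(n_2-n_1)/2$. The generator $T$ connects $(n_2,n_3)$ to $(n_2+1,n_3-1)$ with $|T_{ab}|^2=(n_2+1)n_3$.

The $SU(2)$ singlet and doublet keep their zero modes. The triplet, quartet and quintet each have the boundary condition reversed at the end carrying their brane mass. Let $\varepsilon_1=1$ if this end is the same for the triplet and the quartet, and $\varepsilon_1=0$ otherwise. Define $\varepsilon_2$ likewise for the quartet and the quintet. Including color, Eq.~(\ref{pairs}) gives
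\begin{align}
C^{\rm KKtop}_{\gamma\gamma}&=-\frac{\alpha\theta^2}{2\pi v}\,b_t,\qquad b_t=\frac{16}{27}+\frac{20}3\varepsilon_1+\frac{100}9\varepsilon_2,\\
C^{\rm KKtop}_{Z\gamma}&=-\frac{\alpha\theta^2}{\pi v\,s_Wc_W}\Big[\frac29+\frac94\kappa+\frac{20}3\varepsilon_1+\frac{15}2\varepsilon_2-s_W^2b_t\Big].
\end{align}
For $\varepsilon_1=\varepsilon_2=0$ and $m_t=2m_W$, the diphoton coefficient is that of \cite{Maru}, and $r_{\rm top}\simeq1.03$. If all the brane masses are at the same end, the diphoton coefficient is 31 times larger.

A comment on the size of these effects is in order. They are $\theta^2$ times group theoretical factors, and $\theta^2\simeq0.007$ for $1/R=3$ TeV. The tree-level couplings in the zero mode loops are shifted at the same order, and these shifts must be added when a signal strength is formed.

\section{$H\to Z\gamma$ in the $SU(3)$ model}

Without $U(1)'$, ${\cal Z}$ is a combination of $J_2$ and $J_3$, so that $\bar g=0$. We decompose a fermion with orbifold parities into multiplets of spin $j$ under $J_a$, and allow a $Z_2$-odd bulk mass. Such a mass localizes the light fermions. It also makes the Higgs coupling off-diagonal, so the argument of \cite{MO3} no longer applies.

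Nevertheless, the fermion loop vanishes exactly in each of the following cases:
\begin{enumerate}
\item[(i)] $j$ is an integer, for any warp factor and bulk mass;
\item[(ii)] the bulk mass is zero, for any warp factor;
\item[(iii)] the space is flat, the fermion is periodic, and $m(z)$ is constant.
\end{enumerate}

The reason is a discrete symmetry. On a multiplet, $P=\pm(-1)^{j-J_3}$. The rotations $e^{i\pi J_1}$ and $e^{i\pi J_2}$ therefore commute with $P$ for integer $j$ and anticommute with it for half-integer $j$. In case (i), and for half-integer $j$ in cases (ii) and (iii), we map $(u^+,u^-)(z)$ respectively to
\begin{equation}
e^{i\pi J_1}(u^+,u^-)(z),\qquad e^{i\pi J_1}(u^-,-u^+)(z),\qquad e^{i\pi J_2}(u^-,u^+)(L-z).
\end{equation}
Each map is unitary, preserves the boundary conditions, and commutes with ${\cal D}$ and ${\cal Y}$. Each reverses the sign of ${\cal Z}$, which in case (iii) is a constant multiple of $J_3$. Hence Eq.~(\ref{signed}) vanishes.

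In flat space with a constant mass, this leaves only half-periodic fermions with half-integer $j$. We find that {\it a half-periodic triplet with a $Z_2$-odd mass $M$ does contribute.} It has no zero modes, so the whole amplitude comes from the nonzero KK modes. When their masses are well above the weak scale, the result at leading order in $\theta$ is
\begin{equation}
C^{\rm KK}_{Z\gamma}=-\frac{\alpha\theta^2}{9\sqrt3\,\pi v}\,\rho(ML),\qquad
\rho(ML)=\begin{cases}\frac7{15}ML+O(M^2L^2)&(ML\to0),\\[2pt] 1+O(1/ML)&(ML\to+\infty).\end{cases}\label{rho}
\end{equation}

To derive it, let $a$ and $b$ be the second and third components of the triplet. They have $Q=-\frac13$, $T_{ab}=1$ and $g_a=-g_b=-e/\sqrt3$. The component $a$ obeys $u^-(0)=u^+(L)=0$, and $b$ obeys the opposite conditions. Eqs.~(\ref{pairs}) and (\ref{G}) give the first formula in Eq.~(\ref{rho}), with
\begin{equation}
\rho=-\frac3{2L^2}\sum_{\mu,\nu}|W_{\mu\nu}|^2\,\frac{\phi(\mu,\mu)+\phi(\nu,\nu)-2\phi(\mu,\nu)}{\mu-\nu}.\label{rhosum}
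\end{equation}
The function $\phi(\mu,1)$ is bounded, and is smooth at $\mu=1$. By homogeneity,
\begin{equation}
\Big|\frac{\phi(\nu,\nu)-\phi(\mu,\nu)}{\mu-\nu}\Big|\le\frac{\rm const}{\nu^2}.\label{dd}
\end{equation}

For small $M$, the mass term is a bounded perturbation of a spectrum with a uniform gap. Uniformly in $n$, the levels $p=(n+\frac12)\pi/L$ move to
\begin{equation}
\mu=p-\frac M{pL}+O(M^2),\qquad \nu=p+\frac M{pL}+O(M^2),
\end{equation}
and the weight of $|W|^2$ outside these pairs is $O(M^2)$ in every row and column. By Eq.~(\ref{dd}), the unpaired terms contribute $O(M^2)$.

For the paired terms, Eq.~(\ref{phi0}) gives $p\,\phi(p+p\eta,p-p\eta)=\frac23-\frac4{15}\eta^2+O(\eta^4)$. The fraction in Eq.~(\ref{rhosum}) is thus $14\eta/15p^2$, with $\eta=-M/p^2L$. Using $\sum_np^{-4}=L^4/3$, we obtain the slope $7/15$.

For large $M$, we use the identity $\sum|W_{\mu\nu}|^2/\mu\nu=L^2$. Its left-hand side is proportional to the term of first order in $v$ in $\sum_iY_{ii}/m_i$. By Sec.~II, that sum is determined by $\Pi(z)$, which does not depend on $M$. The identity therefore follows from its value at $M=0$. It implies
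\begin{equation}
\rho-1=-\frac3{L^2}\sum_{\mu,\nu}|W_{\mu\nu}|^2\,\frac{\phi(\nu,\nu)-\phi(\mu,\nu)}{\mu-\nu}.
\end{equation}
For $M>0$, the spectrum of $b$ is $\nu^2=M^2+p^2$, where $p$ is real and $\tan pL=-p/M$. Hence $\sum\nu^{-2}=O(L/M)$. Eq.~(\ref{dd}) and the unitarity of $W$ give the second limit in Eq.~(\ref{rho}).

A second counterexample is a periodic ${\bf 10}$ whose triplet and quartet zero modes are removed by brane masses, as suggested for leptons in \cite{HL}. We take zero bulk mass and large brane masses, and define $\varepsilon_1$ as before. Now $Q=n_1-1$ and $T_3=(n_1-n_2)/2$, and Eq.~(\ref{pairs}) gives
\begin{equation}
C^{\rm KK}_{Z\gamma}=\frac{2\alpha\theta^2}{3\sqrt3\,\pi v}\,(1-6\kappa-3\varepsilon_1).
\end{equation}
This is nonzero for both values of $\varepsilon_1$.

These results are consistent with the absence of bulk operators shown in \cite{HL}. The nonzero modes also feel the boundaries, and can generate operators containing $P$. An example is ${\rm tr}(PF^{\mu\nu}F_{\mu z}F_{\nu z})$ at a fixed point. It is the analogue of the shift symmetric operators that mediate $H\to Z\gamma$ in composite Higgs models \cite{ACDG}.

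\section{Summary}

We have proved that the double KK sum for the CP-even 1-loop amplitude of $H\to Z\gamma$ converges in five dimensional GHU, for any gauge group, warp factor and bulk masses. Its conditionally convergent part is given by the one dimensional integral in Eq.~(\ref{resum}). In warped models, the absolutely convergent remainder still has to be evaluated model by model. Brane kinetic terms and finite brane masses for charged fields were not considered.

In the flat $SU(3)\times U(1)'$ model, the W-boson and extra fermion towers were summed exactly, and the top tower was obtained at leading order. Each contributes to $Z\gamma$ at the same order as to $\gamma\gamma$. In the $SU(3)$ model, the fermion loop vanishes in a wider class of cases than previously shown, but it does not vanish for every matter content.

The absence of KK mode contributions to $H\to Z\gamma$ is therefore not a general signature of GHU. The flat $SU(3)\times U(1)'$ model instead predicts, for each tower, a ratio of the $Z\gamma$ and $\gamma\gamma$ amplitudes that is independent of the compactification scale at leading order.

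\end{document}
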